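\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\Ch{\mathrm{Ch}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{About Chow semistability of ruled surfaces and Bernstein polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
We give a short algebraic proof of Keller's theorem that the ruled surface of an irreducible, strictly Mumford semistable bundle of rank 2 is asymptotically Chow semistable for every polarization, while it is neither asymptotically Chow polystable nor K-polystable. Over a curve of genus $g$, every exponent $p\geq 2g+1$ works.
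\end{abstract}

Let $E$ be a vector bundle of rank 2 over a smooth projective curve $C$ of genus $g\geq 2$. The comparison of the Mumford stability of $E$ with the Chow stability of $\PP(E)$ goes back to I.~Morrison \cite{Mor}, who treated certain polarizations. A.~Della Vedova and F.~Zuddas proved that, for any polarization, $\PP(E)$ is asymptotically Chow polystable exactly when $E$ is polystable \cite[Theorem 4.5]{DZ}. For $E$ irreducible, semistable and not stable, J.~Keller showed that every polarization of $\PP(E)$ is asymptotically Chow semistable, not asymptotically Chow polystable and not K-polystable \cite[Theorem 2.2]{Ke}.

The difficult assertion is the semistability. Keller obtains it from almost balanced metrics, whose construction requires a control of the Bergman expansion to all orders. One can also degenerate $E$ to its graded bundle and combine \cite{DZ} with the openness of semistability; see \cite[Section 5]{BMY} for such an argument in the case of K-semistability. This moves the difficulty into the theorem of S.K.~Donaldson and T.~Mabuchi \cite{D1,Ma}, which produces balanced embeddings from a K\"ahler metric of constant scalar curvature, again through the Bergman expansion. Neither argument gives an explicit exponent.

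In this note we prove Keller's theorem (Theorem \ref{main} below) by checking Mumford's numerical criterion directly. The weights of a one-parameter subgroup are arranged in a rectangular array, and we form the Bernstein polynomial $P$ of this array. The integral of $P$ is the average weight in degree one, and a multiplication of sections shows that $kP$ bounds from below the weights in degree $k$, up to a constant. This is the required inequality. No metric is used, and the stability of no other variety is assumed, not even that of $C$. The geometric input is the Riemann--Roch and Clifford theorems on $C$.

Several ingredients are borrowed. Lemma \ref{curve}, and the device of multiplying small linear systems by a complete one, belong to the classical theory of curves and to its use by D.~Mumford and D.~Gieseker \cite{Mu,Gi}. Passing to leading terms along a divisor and taking convex combinations are familiar from Okounkov bodies \cite{BC,AZ}. Convex combinations of moving parts also appear in Z.~Li's recent algebraic proof for K3 surfaces \cite{Li}, and Bernstein polynomials were related to toric Bergman kernels by S.~Zelditch \cite{Ze}. The degeneration of Section \ref{sec2} is that of \cite[Theorem 5.13 and Remark 5.14]{RT1} and \cite{DZ}. Our contribution is the estimate of Section \ref{construction}. The separate results of \cite{Ke} on scalar curvature and parabolic structures are not discussed.

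\medskip
\noindent {\bf Conventions}: We work over $\CC$. Projective bundles parametrize hyperplanes, so that $\pi_*\OO_{\PP(E)}(m)=S^mE$ for the projection $\pi\colon\PP(E)\to C$. As in \cite{Ke}, a bundle of rank 2 is \emph{irreducible} if it is not a direct sum of line bundles. For two spaces of sections, $U\cdot U'$ is the span of the products.

\section{Chow weights and asymptotic Chow semistability}

\subsection{Definition of the Chow weight}\label{defs}
Let $L$ be a very ample line bundle on a projective manifold $X$, and put $h(k)=h^0(L^k)$. The pair $(X,L)$ is \emph{Chow semistable} if the $SL(H^0(L))$-orbit of the Chow form of $X\subset\PP(H^0(L))$ does not have $0$ in its closure, and \emph{Chow polystable} if this orbit is closed. An ample bundle $L$ has one of these properties \emph{asymptotically} if $L^p$ has it for all large $p$.

A \emph{weighted basis} is a basis $(s_\alpha)$ of $H^0(L)$ together with integers $r_\alpha\geq 0$. The weight of a monomial in the $s_\alpha$ is the sum of the weights of its factors. Let $F^t_k\subset H^0(L^k)$ be the span of the monomials of degree $k$ and weight at least $t$, and set
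$$w(k)=\sum_{t\geq 1}\dim F^t_k .$$
Thus $w(1)=\sum r_\alpha$. Let $X_0$ be the flat limit, as $\tau\to0$, of the images of $X$ under the sections $(\tau^{-r_\alpha}s_\alpha)$. For large $k$, the function $w(k)$ is a polynomial and is the total weight of $\CC^*$ on $H^0(X_0,\OO(k))$.

\begin{definition}
The \emph{Chow weight} of the weighted basis is
$$\Ch=\lim_{k\to\infty}\frac{w(k)}{k\,h(k)}-\frac{w(1)}{h(1)}.$$
\end{definition}

Translating and rescaling the weights gives a one-parameter subgroup of $SL(H^0(L))$, and $\Ch$ is a positive multiple of the corresponding Hilbert--Mumford weight of the Chow form \cite[Theorem 2.9 and Proposition 2.11]{Mu}; see also \cite[Section 3]{RT2}. We use this in the following two standard forms.
\begin{itemize}
\item[(M1)] $(X,L)$ is Chow semistable if and only if $\Ch\geq0$ for every weighted basis.
\item[(M2)] If $\Ch=0$, then a Chow form of $X_0$ lies in the closure of the orbit of that of $X$. If moreover $(X,L)$ is Chow polystable, the cycle of $X_0$ is therefore projectively equivalent to $X$.
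\end{itemize}

\subsection{Sections on the ruled surface and on the curve}\label{setup}
From now on $X=\PP(E)$, where $E$ is an extension of line bundles, split or not,
\begin{equation}\label{ext}
0\to L_1\to E\to L_2\to 0,\qquad \deg L_1=\deg L_2 .
\end{equation}
Let $\sigma\subset X$ be the section $\PP(L_2)$. Any line bundle on $X$ can be written $L=\OO(m)\otimes\pi^*M$. We assume that
\begin{equation}\label{hyp}
m\geq1,\qquad d:=L\cdot\sigma=m\deg L_2+\deg M\geq 2g+1,
\end{equation}
and we put $n=d-g$.

The order of vanishing along $\sigma$ filters $\pi_*L^k=S^{km}E\otimes M^k$, with quotients
$$N_{k,a}=L_1^{a}\otimes L_2^{km-a}\otimes M^k,\qquad 0\leq a\leq km .$$
All of them have the same degree $kd$, and have no $H^1$ for $k\geq 1$. Taking leading terms along $\sigma$ therefore identifies the graded space of $H^0(L^k)$ with $\bigoplus_a H^0(N_{k,a})$, compatibly with products. In particular
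\begin{equation}\label{hilb}
h(k)=(km+1)(kd+1-g),\qquad h(1)=(m+1)(n+1).
\end{equation}
If $D$ is an effective divisor of degree 2 on $C$, the bundles $N_{1,a}(-D)$ have no $H^1$ either, so $H^0(L)$ surjects onto $H^0(\pi^{-1}(D),L)$. Now $L$ is very ample on $\pi^{-1}(D)\simeq\PP^1\times D$, and every subscheme of length 2 of $X$ lies in some $\pi^{-1}(D)$. Hence $L$ is very ample.

We need two classical facts on curves. The second is the base point free pencil trick.

\begin{lemma}\label{curve}
Let $N$ be a line bundle of degree $d$ on $C$. Let $U\subset H^0(N)$ be a subspace of dimension $>j$, where $0\leq j\leq n$, and let $A\subset N$ be the invertible subsheaf generated by $U$. Then
\begin{itemize}
\item[(i)] $\deg A\geq jd/n$;
\item[(ii)] $H^0(B)\cdot U=H^0(B\otimes A)$ for every line bundle $B$ of degree at least $2d$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We have $h^0(A)\geq j+1$. If $H^1(A)\neq0$, Clifford's theorem gives $\deg A\geq 2j$. Otherwise Riemann--Roch gives $\deg A\geq j+g$. Both numbers are at least $j+jg/n=jd/n$, because $g\leq n$ and $j\leq n$.

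(ii) Two general elements of $U$ have no common zero as sections of $A$. They give an exact sequence
$$0\to B\otimes A^{-1}\to B\oplus B\to B\otimes A\to0,$$
whose first term has degree at least $d>2g-2$, and thus no $H^1$.
\end{proof}

\subsection{Construction of sections of large weight}\label{construction}
Fix a weighted basis of $H^0(L)$. Let $F^t_{k,a}\subset H^0(N_{k,a})$ be the image of the space of elements of $F^t_k$ that vanish to order at least $a$ along $\sigma$. These spaces decrease with $t$, and
\begin{equation}\label{filt}
w(k)=\sum_{t\geq1}\sum_{a}\dim F^t_{k,a},\qquad
F^t_{k,a}\cdot F^{t'}_{k',a'}\subset F^{t+t'}_{k+k',a+a'} .
\end{equation}
Choose $c\geq2$ such that $S^lH^0(L)\to H^0(L^l)$ is onto for all $l\geq c$. Then $F^0_{l,a}=H^0(N_{l,a})$ for $l\geq c$, and also for $l=1$.

For $0\leq i\leq m$ and $0\leq j\leq n$, let $r_{ij}\geq0$ be the largest integer $t$ such that $\dim F^t_{1,i}>j$. By \eqref{filt}, $\sum r_{ij}=w(1)$. The Bernstein polynomial of this array is
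$$P=\sum_{i,j}r_{ij}\lambda_{ij},\qquad
\lambda_{ij}(x,y)=\binom mi x^i(1-x)^{m-i}\binom nj y^j(1-y)^{n-j}.$$
On $[0,1]^2$ the $\lambda_{ij}$ are nonnegative, and the binomial formula gives
\begin{equation}\label{bern}
\sum\lambda_{ij}=1,\qquad \sum i\lambda_{ij}=mx,\qquad \sum j\lambda_{ij}=ny .
\end{equation}
By Euler's beta integral, every $\lambda_{ij}$ has the same integral $\frac1{(m+1)(n+1)}$. Therefore
\begin{equation}\label{int}
\int_{[0,1]^2}P=\frac{w(1)}{h(1)} .
\end{equation}

\begin{lemma}\label{key}
Let $k\geq1$, $0\leq a\leq km$ and $0\leq b\leq kd$ be integers. Then $\dim F^t_{k+c,a}>b$ for some integer
$$t\geq k\,P\Big(\frac a{km},\frac b{kd}\Big)-w(1).$$
\end{lemma}
\begin{proof}
Evaluate $P$ and the $\lambda_{ij}$ at $(\frac a{km},\frac b{kd})$, and write $k\lambda_{ij}=k_{ij}+\epsilon_{ij}$ with $k_{ij}$ an integer and $0\leq\epsilon_{ij}<1$. We take
$$t=\sum k_{ij}r_{ij}\geq kP-w(1).$$
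By \eqref{bern}, the numbers
$$l=c+\sum\epsilon_{ij}=k+c-\sum k_{ij},\qquad
e=\sum i\epsilon_{ij}=a-\sum ik_{ij}$$
are integers, with $l\geq c$ and $0\leq e\leq lm$. Put $U_{ij}=F^{r_{ij}}_{1,i}$ and let $A_{ij}\subset N_{1,i}$ be the subsheaf that it generates. Since $\deg N_{l,e}\geq 2d$ and $\deg A_{ij}\geq 0$, we may apply Lemma \ref{curve}(ii) to one factor at a time. Together with \eqref{filt}, this gives
$$F^t_{k+c,a}\ \supset\ H^0(N_{l,e})\cdot\prod_{i,j}U_{ij}^{k_{ij}}=H^0(B),
\qquad B=N_{l,e}\otimes\bigotimes_{i,j}A_{ij}^{k_{ij}} .$$
From Lemma \ref{curve}(i), the inequality $j\leq n$ and \eqref{bern}, we get
$$\deg B\ \geq\ cd+\sum\epsilon_{ij}\,d+\sum k_{ij}\frac{jd}n\ \geq\ cd+\frac{kd}{n}\sum j\lambda_{ij}=cd+b .$$
Hence $h^0(B)\geq cd+b+1-g>b$.
\end{proof}

\begin{proposition}\label{semi}
Under the assumptions \eqref{ext} and \eqref{hyp}, $(X,L)$ is Chow semistable.
\end{proposition}
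\begin{proof}
By \eqref{filt}, $w(k+c)$ is the number of triples of integers $(t,a,b)$ with $t\geq1$ and $0\leq b<\dim F^t_{k+c,a}$. Counting the values of $t$ for each $(a,b)$ with Lemma \ref{key}, we find a Riemann sum:
$$w(k+c)\geq\sum_{a=0}^{km}\sum_{b=0}^{kd}\Big(kP\Big(\frac a{km},\frac b{kd}\Big)-w(1)\Big)
=md\,k^3\int_{[0,1]^2}P+o(k^3).$$
By \eqref{hilb}, $(k+c)h(k+c)=md\,k^3+o(k^3)$. So \eqref{int} gives $\Ch\geq0$, and we conclude by (M1).
\end{proof}

\section{Degeneration to the split bundle and polystability}\label{sec2}

\subsection{Computation of the Donaldson--Futaki invariant and of the Chow weight}
Given a test configuration for a power of $L$, let $h(k)$ and $w(k)$ be the dimension and the total weight of the space of sections of degree $k$ on its central fibre. The Donaldson--Futaki invariant is, up to a sign convention, the coefficient of $1/k$ in the expansion of $w(k)/(kh(k))$, see \cite{D2}. K-polystability requires in particular that a normal test configuration with vanishing invariant be a product, so that its central fibre is isomorphic to $X$.

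\begin{proposition}\label{notpoly}
Assume \eqref{ext} and \eqref{hyp}, with $E$ irreducible. Then $(X,L)$ has a smooth test configuration which is not a product and whose Donaldson--Futaki invariant vanishes. Moreover $(X,L)$ is not Chow polystable.
\end{proposition}
\begin{proof}
Let $\mathcal E\subset E[\tau,\tau^{-1}]$ be the $\OO_C[\tau]$-module generated by $E$ and $\tau^{-1}L_1$, and give $\tau$ the weight $-1$. If $(u,v)$ is a local frame of $E$ with $u$ spanning $L_1$, then $(\tau^{-1}u,v)$ is a frame of $\mathcal E$. So $\mathcal E$ is a $\CC^*$-equivariant bundle on $C\times\CC$. It restricts to $E$ for $\tau\neq0$, and to $L_1\oplus L_2$, with weights $1$ and $0$, for $\tau=0$. Thus $\mathcal X=\PP(\mathcal E)$, polarized by $\mathcal L=\OO(m)\otimes M$, is a smooth test configuration with central fibre $X_0=\PP(L_1\oplus L_2)$.

The surfaces $X_0$ and $X$ are not isomorphic. Indeed, their only rational curves are the fibres, so an isomorphism would preserve the rulings. It would send the two disjoint sections $\PP(L_1)$, $\PP(L_2)$ of $X_0$ to disjoint sections of $X$, and these would decompose $E$.

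Section \ref{setup} applies to $X_0$ and $L_0=\mathcal L|_{X_0}$. So $L_0$ is very ample, and $H^0(L_0^k)=\bigoplus_{a=0}^{km}H^0(N_{k,a})$, where the summand of index $a$ has weight $a$. The summands have equal dimensions, whence
\begin{equation}\label{half}
\frac{w(k)}{k\,h(k)}=\frac m2\qquad\text{for all }k\geq1 .
\end{equation}
The Donaldson--Futaki invariant therefore vanishes.

Finally, lift a basis of each $H^0(N_{1,i})$ to sections $s_{ij}\in H^0(L)$ vanishing to order $i$ along $\sigma$, and give $s_{ij}$ the weight $i$. Locally $s_{ij}$ is divisible by $u^i$, so $\tau^{-i}s_{ij}$ is a regular section of $\mathcal L$, and its restriction to $X_0$ is the leading term of $s_{ij}$. These sections form a basis on every fibre, so they embed $\mathcal X$ in $\PP^{h(1)-1}\times\CC$. Hence $X_0$ is the flat limit attached to this weighted basis, and $\Ch=0$ by \eqref{half}. As $X_0$ is smooth and not isomorphic to $X$, (M2) shows that $(X,L)$ is not Chow polystable.
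\end{proof}

\subsection{Conclusion}
The two propositions give \cite[Theorem 2.2]{Ke}, with an exponent that depends only on the genus.

\begin{theorem}\label{main}
Let $E$ be an irreducible bundle of rank 2 on a curve $C$ of genus $g\geq2$, Mumford semistable and not Mumford stable. Let $L$ be any ample line bundle on $X=\PP(E)$. For every $p\geq2g+1$, the bundle $L^p$ is very ample and $(X,L^p)$ is Chow semistable but not Chow polystable. Furthermore $(X,L)$ is not K-polystable.

Thus every integral K\"ahler class on $X$ is asymptotically Chow semistable, and is neither asymptotically Chow polystable nor K-polystable. Such bundles $E$ exist on every curve of genus $g\geq 2$. In particular, asymptotic Chow semistability of a smooth polarized manifold does not imply its K-polystability.
\end{theorem}
\begin{proof}
Being semistable and not stable, $E$ has a line subbundle of the same slope, which gives an extension \eqref{ext}. The ample bundle $L$ has positive degree on the fibres and on $\sigma$, so $L^p$ satisfies \eqref{hyp} for $p\geq2g+1$. We apply Propositions \ref{semi} and \ref{notpoly} to $L^p$. Every integral K\"ahler class is the first Chern class of an ample line bundle, by the theorems of Lefschetz and Kodaira.

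For the existence, a nonzero element of $H^1(C,\OO_C)$ defines a non-split extension $0\to\OO_C\to E\to\OO_C\to0$. Any line subbundle of $E$ maps nontrivially to one of the two copies of $\OO_C$, so $E$ is semistable, and it is clearly not stable. If $E$ were a sum of two line bundles, both would have degree $0$. One of them would map nontrivially, hence isomorphically, to the quotient $\OO_C$, and the extension would split.
\end{proof}

\end{document}
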